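\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Err}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Proof of the Battistoni and Raposo conjectures on sharp Remak--Pohst inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_{r,s}$ be the supremum of $\prod_{i<j}|1-y_i/y_j|$ over numbers $0<|y_1|\le\dots\le|y_{r+2s}|$, of which $r$ are real and the others form $s$ conjugate pairs. This constant enters Remak's inequality between the discriminant and the regulator of a number field. Battistoni conjectured that
\[
M_{r,1}=2^{(r+6)/2}\quad(r\ge2\text{ even}),\qquad
M_{r,1}=\frac{3^{15/2}}{4\cdot7^{7/2}}\,2^{(r+5)/2}\quad(r\ge3\text{ odd}),
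\]
and that $M_{r+2,s}=2M_{r,s}$ for every $s$ and all large $r$. The formulas were known for $r\le3$, and the recursion for $s=0$. We prove both conjectures, as well as Raposo's conjecture for real numbers with a prescribed sign pattern. We also determine $\log M_{r,s}$ as $s\to\infty$, uniformly in $r$, with an error $O(\log^2s\log\log s)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{configuration of signature $(r,s)$} is a subset $Y$ of $\mathbb C\setminus\{0\}$ consisting of $r$ real numbers and $s$ pairs of non-real conjugates. We list its $n=r+2s$ points so that $|y_1|\le\dots\le|y_n|$, and put
\[
P(Y):=\prod_{1\le i<j\le n}\left|1-\frac{y_i}{y_j}\right|,\qquad
M_{r,s}:=\sup\{P(Y):Y\text{ has signature }(r,s)\}.
\]
The value of $P$ does not depend on how ties are broken. Remak \cite{Re52} proved that
\[
M_{r,s}\le n^{n/2};
\]
see also \cite{Be96}. For $r\le2$, the zeros of $z^n+1$ or $z^n-1$ give equality.

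This paper concerns the best constant when more of the points are real. The question comes from number theory. The discriminant of the monic polynomial with zero set $Y$ has absolute value $P(Y)^2\prod_j|y_j|^{2j-2}$. Applied to the conjugates of a unit, this bounds the discriminant of a field by its regulator. Whether the fields of small regulator can be listed in practice depends on the bound available for $P$; see \cite{ADF16,FR19,BM25}.

For real configurations, Pohst \cite{Po77} proved $M_{r,0}=2^{\lfloor r/2\rfloor}$ for $r\le11$. Battistoni and Molteni \cite{BM21} and Raposo \cite{Ra24} extended this to all $r$. For any signature, adjoining a real point $y$, or a pair $\pm y$, and letting $y\to\infty$ gives
\begin{equation}\label{eq:add}
M_{r+1,s}\ge M_{r,s},\qquad M_{r+2,s}\ge2M_{r,s}.
\end{equation}
The following statements describe when distant pairs $\pm y$ are optimal. Part (1) is due to Raposo \cite{Ra25}. Parts (2) and (3) are due to Battistoni \cite{Ba21}, and we state (2) as in \cite{BM25}. Set
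\[
c_*:=\frac{3^{15/2}}{4\cdot7^{7/2}}=1.0435\ldots
\]

\begin{conjecture}\label{conj}
\leavevmode
\begin{enumerate}
\item If $Y$ is real, then $P(Y)\le2^{\mathfrak m}$, where $\mathfrak m$ is the largest number of disjoint pairs $\{i,i+1\}$ with $y_iy_{i+1}<0$.
\item For one conjugate pair,
\[
M_{r,1}=\begin{cases}
2^{(r+6)/2},& r\ge2\text{ even},\\
c_*\,2^{(r+5)/2},& r\ge3\text{ odd}.
\end{cases}
\]
\item For every $s$, one has $M_{r+2,s}=2M_{r,s}$ for all sufficiently large $r$.
\end{enumerate}
\end{conjecture}

Raposo \cite{Ra25} proved the weaker form of (1) in which $\mathfrak m$ is replaced by the size of the smaller sign class. His proof, like those in \cite{Po77,BM21,Ra24}, arranges the factors of $P$ into small groups that satisfy elementary inequalities. Kominers \cite{Ko26} found an analytic proof. He used a second variation to push a maximizer to the boundary, where it either splits or contains a pair $\pm y$ that can be deleted. He also explained why this induction does not give (1).

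In (2), the case $r=2$ is Remak's bound. Friedman and Ram\'irez-Raposo \cite{FR19} proved $M_{5,1}\le e^6$. Battistoni and Molteni \cite{BM25} settled $r=3$ by iterated resultants. With computer assistance and more than 150 auxiliary estimates, they also obtained the upper bounds
\[
34.89,\qquad 65.81,\qquad 80,\qquad 233.1
\]
for $r=4,5,6,7$. The conjectured values are $32$, $33.39\ldots$, $64$ and $66.78\ldots$. For general $n=r+2$ they noted the bound $2^{\lfloor(5n-8)/2\rfloor}$. To our knowledge, (3) was open for every $s\ge1$.

\begin{theorem}\label{thm:main}
All three parts of Conjecture~\ref{conj} are true.
\end{theorem}

As in the heuristic of \cite{Ra25}, we view the real points as signed charges placed at $\log|y_i|$. The main tool is an identity, Lemma~\ref{lem:identity}, that writes $\frac r2\log2-\log P$ for a real configuration as a sum of two nonnegative terms. One integrates the squared net charge of an interval, and the other is a repulsion between charges of equal sign. For (2), the first term absorbs the sign-dependent part of the interaction with the conjugate pair, after which the two signs can be treated separately. For (3), we combine the repulsion term with a second variation at a maximizer.

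It remains to ask how large $M_{r,s}$ is for general $s$, and where the recursion in (3) begins. For $r,L\ge0$, define
\[
\Psi(r,L):=\frac{\rho L}2-\frac{\pi}{3\sqrt2}\,\rho^{3/2},\qquad \rho:=\min\left\{r,\frac{2L^2}{\pi^2}\right\}.
\]
In particular, $\Psi(r,L)=L^3/(3\pi^2)$ for $r\ge2L^2/\pi^2$.

\begin{theorem}\label{thm:asym}
Let $s\ge2$ and $L=\log(2s)$. For all $r\ge0$,
\[
\log M_{r,s}=sL+\frac r2\log2+\Psi(r,L)+O(L^2\log L),
\]
with an absolute implied constant. Moreover, the largest integer $r=r_*(s)$ such that $M_{r,s}>2M_{r-2,s}$ satisfies
\[
\left(\frac2{\pi^2}-o(1)\right)L^2\le r_*(s)=O(L^2\log^2L),\qquad s\to\infty.
\]
\end{theorem}

\subsection*{Discriminants and regulators}
Let $K$ be a number field of degree $n\ge3$ and signature $(r,s)$, with no subfields other than $\mathbb Q$ and $K$. Write $d_K$ for its discriminant, $R_K$ for its regulator, $k=r+s-1$ for its unit rank, and $\gamma_k$ for the Hermite constant. By \cite[Propositions 1 and 2]{BM25},
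\[
\log|d_K|\le2\log M_{r,s}+\sqrt{\frac{\gamma_k(n^3-n-4s^3-2s)}3}\,\bigl(\sqrt{k+1}\,R_K\bigr)^{1/k}.
\]
Theorem~\ref{thm:asym} evaluates the first term asymptotically in every signature. For $s=1$, Theorem~\ref{thm:main} and the value $M_{1,1}=3^{3/2}$ give the following.

\begin{corollary}
If such a field $K$ has exactly one complex place, then
\[
\log|d_K|\le(n+4)\log2+\sqrt{\frac{\gamma_{n-2}(n^3-n-6)}3}\,\bigl(\sqrt{n-1}\,R_K\bigr)^{1/(n-2)}.
\]
\end{corollary}

Assuming the conjectured value of $M_{5,1}$, Battistoni \cite{Ba21} showed by computation that exactly 135 fields of signature $(5,1)$ have $R_K\le8$. Theorem~\ref{thm:main} removes this assumption. The unconditional list in \cite{BM25} reached $R_K\le6.10$.

\subsection*{Organization}
Sections~\ref{sec:0}, \ref{sec:1} and~\ref{sec:s} prove parts (1), (2) and (3), respectively. Section~\ref{sec:asym} lets $s$ grow and proves Theorem~\ref{thm:asym}. The letters $C$ and $c$ denote positive absolute constants whose values may change from line to line.

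\section{Proof of the main theorem: $s=0$}
\label{sec:0}

The following notation is used throughout. We identify points with their indices and write
\[
E(Y):=\log P(Y),\qquad t_i:=\log|y_i|,\qquad u_{ij}:=e^{-|t_i-t_j|}.
\]
For real $y_i$, let $\sigma_i\in\{\pm1\}$ be its sign. Multiplying $Y$ by a nonzero real number does not change $E(Y)$. The pair $\{i,j\}$ contributes at most $\log(1+u_{ij})\le u_{ij}$ to $E(Y)$. Hence, for disjoint $Y'$ and $Y''$,
\begin{equation}\label{eq:split}
E(Y'\cup Y'')\le E(Y')+E(Y'')+\sum_{i\in Y',\,j\in Y''}u_{ij}.
\end{equation}

Put $\kappa(t):=\log(1+e^{-t})$. On $[0,\infty)$, the function $\kappa''(t)=e^{-t}/(1+e^{-t})^2$ is positive and decreasing. Let $\nu$ be the measure $\kappa''(b-a)\dd a\dd b$ on the set of bounded open intervals $I=(a,b)$. Two integrations give
\begin{equation}\label{eq:nu}
\nu\{I:t,t'\in I\}=\kappa(|t-t'|),\qquad\text{and so}\qquad \nu\{I:t\in I\}=\log2.
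\end{equation}
This is the representation of convex kernels that underlies P\'olya's criterion for positive definiteness.

\begin{lemma}\label{lem:identity}
Let $Y$ consist of $r$ real points, and define
\[
Q(I):=\sum_{t_i\in I}\sigma_i,\qquad
S(Y):=-\sum_{i<j,\ \sigma_i=\sigma_j}\log(1-u_{ij}^2).
\]
Then
\[
E(Y)=\frac r2\log2-\frac12\int Q^2\dd\nu-S(Y).
\]
\end{lemma}

\begin{proof}
A pair of opposite signs contributes $\log(1+u_{ij})$ to $E(Y)$. A pair of equal signs contributes $\log(1-u_{ij}^2)-\log(1+u_{ij})$. Thus
\[
E(Y)=-\sum_{i<j}\sigma_i\sigma_j\kappa(|t_i-t_j|)-S(Y).
\]
By \eqref{eq:nu}, we have $\int Q^2\dd\nu=r\log2+2\sum_{i<j}\sigma_i\sigma_j\kappa(|t_i-t_j|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Cut the sequence $y_1,\dots,y_r$ between any two neighbours of equal sign. This produces blocks $Y_1,\dots,Y_k$ with alternating signs. If $k_1$ of them have odd length, then $\mathfrak m=(r-k_1)/2$.

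Let $Q_j(I)$ be the contribution of $Y_j$ to $Q(I)$. An interval $I$ selects consecutive indices, so $Q_j(I)\in\{0,\pm1\}$. Let $d(I)$ be the number of blocks that $I$ meets. We claim that
\begin{equation}\label{eq:blocks}
Q^2\ge\sum_j|Q_j|-2(d-2)_+.
\end{equation}
For $d\le1$ this is clear. For $d=2$, both relevant $Q_j$ lie in $\{0,\sigma\}$, where $\sigma$ is the sign on either side of the cut, so $|Q|=\sum_j|Q_j|$. For $d\ge3$, the right side is positive only if $d=3$ and three of the $Q_j$ are nonzero. In that case it equals $1$, and $Q$ is odd. This proves \eqref{eq:blocks}.

Let $v_j$ be the value of $u_{i,i+1}$ across the cut between $Y_j$ and $Y_{j+1}$. The number $(d(I)-2)_+$ counts the $j$ for which $I$ meets both $Y_{j-1}$ and $Y_{j+1}$. By \eqref{eq:nu}, the intervals meeting these two blocks have measure at most $v_{j-1}v_j$. For a block of odd length, $\int|Q_j|\dd\nu\ge|\int Q_j\dd\nu|=\log2$. Therefore
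\[
\frac12\int Q^2\dd\nu+S(Y)\ge\frac{k_1}2\log2-\sum_{j=2}^{k-1}v_{j-1}v_j+\sum_{j=1}^{k-1}v_j^2\ge\frac{k_1}2\log2.
\]
Lemma~\ref{lem:identity} gives $E(Y)\le\mathfrak m\log2$.
\end{proof}

The bound is sharp for every sign pattern, as noted in \cite{Ko26}. One gives equal moduli to the two points of each of the $\mathfrak m$ pairs and lets all other consecutive ratios tend to zero.

\section{Proof of the main theorem: $s=1$}
\label{sec:1}

After multiplying $Y$ by a real number, we may assume that the conjugate pair is $-g\pm i\sqrt{1-g^2}$ with $0\le g<1$. Let $Y_\R$ be the set of real points, and put
\[
x_i:=e^{-|t_i|},\qquad f(x):=1+2gx+x^2.
\]
Then
\begin{equation}\label{eq:one}
P(Y)=2\sqrt{1-g^2}\;P(Y_\R)\prod_{i\in Y_\R}f(\sigma_ix_i).
\end{equation}
The first lemma describes external fields that the term $\int Q^2\dd\nu$ can absorb. It uses the fact that $Q$ is an integer.

\begin{lemma}\label{lem:field}
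Let $0\le Z\le\frac12\log2$. Let $\psi:\R\to[0,Z]$ be $\frac13$-Lipschitz, nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Every real configuration satisfies
\[
\sum_i\sigma_i\psi(t_i)-\frac12\int Q^2\dd\nu\le|q|\left(Z-\frac12\log2\right),\qquad q:=\sum_i\sigma_i.
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, let $\chi_k$ be the indicator of $\{t:\sum_{t_i\le t}\sigma_i\ge k\}$. These are step functions, and all but finitely many are constant. We have
\[
\sum_i\sigma_i\psi(t_i)=\sum_k\int\psi\dd\chi_k,\qquad
Q(I)^2\ge|Q(I)|=\sum_k|\chi_k(b)-\chi_k(a)|
\]
for almost every $I=(a,b)$. The left side in the lemma is therefore at most $\sum_k\Delta_k$, where
\[
\Delta_k:=\int\psi\dd\chi_k-\frac12\int|\chi_k(b)-\chi_k(a)|\dd\nu.
\]
Each superlevel set of $\psi$ is an interval, and so has $\mathrm d\chi_k$-measure at most one. Hence $\int\psi\dd\chi_k\le Z$.

Exactly $|q|$ of the functions $\chi_k$ have different limits at $\pm\infty$. For these, the jumps add up to $\pm1$, so \eqref{eq:nu} gives $\int|\chi_k(b)-\chi_k(a)|\dd\nu\ge\log2$. Thus $\Delta_k\le Z-\frac12\log2$.

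For any other $k$, either $\chi_k$ or $1-\chi_k$ is the indicator of a finite union $D$ of bounded intervals. Let $\ell=|D|$. Integration by parts shows that
\[
\int\psi\dd\chi_k\le\min\left\{\frac\ell3,\frac12\log2\right\}.
\]
Since $\kappa''$ decreases,
\[
\nu\{(a,b):a\in D,\ b\notin D\}\ge\int_D-\kappa'\bigl(|D\cap(a,\infty)|\bigr)\dd a=\log2-\kappa(\ell).
\]
The same bound holds for $a\notin D$, $b\in D$. The function $\log2-\kappa(\ell)$ is concave and increasing, and it vanishes at $0$. At $\ell=\frac32\log2$ it exceeds $\frac12\log2$, because $1+2^{-3/2}<\sqrt2$. It therefore dominates the minimum above, and $\Delta_k\le0$.
\end{proof}

To choose $\psi$, consider the concave function
\[
p(x):=(1-x^2)f(x)=1+2gx-2gx^3-x^4,\qquad0\le x\le1.
\]
Set
\[
W:=\max_{[0,1]}p,\qquad V:=\min\{W,\sqrt2\},
\]
and let $x_*$ be the least point of $[0,1]$ at which $p=V$. Define
\[
\varphi(x):=p(\min\{x,x_*\}),\qquad\psi(t):=\log\varphi(e^{-|t|}).
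\]
Since $x-4x^3\le\frac14$ on $[0,1]$,
\[
p(x)-3xp'(x)=1-4g(x-4x^3)+11x^4\ge0.
\]
Thus $\psi$ satisfies the hypotheses of Lemma~\ref{lem:field} with $Z=\log V$. What remains of $f$ for positive and negative points is, respectively,
\[
A(x):=\frac{f(x)}{\varphi(x)},\qquad B(x):=f(-x)\varphi(x),\qquad 0\le x\le1.
\]
These factors are controlled by the repulsion term.

\begin{lemma}\label{lem:onesign}
For any finite family of real numbers $t_i$, with $x_i=e^{-|t_i|}$,
\begin{align}
\prod_iA(x_i)\prod_{i<j}(1-u_{ij}^2)&\le\frac{2+2g}V\left(\frac WV\right)^2,\label{eq:A}\\
\prod_iB(x_i)\prod_{i<j}(1-u_{ij}^2)&\le V\max\{1,2-2g\}.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Both right sides are at least one, so we may assume that the family is nonempty. If $t_i$ and $t_j$ lie on opposite sides of $0$, then $u_{ij}=x_ix_j$. If they lie on the same side and $x_i\le x_j$, then $u_{ij}=x_i/x_j$, whence
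\begin{equation}\label{eq:side}
1-u_{ij}^2\le1-x_i^2.
\end{equation}

For \eqref{eq:A}, we first note that
\begin{equation}\label{eq:Abounds}
(1-x^2)A(x)\le\frac WV,\qquad(1-x^2)^2A(x)\le1.
\end{equation}
Indeed, $(1-x^2)A(x)$ equals $1$ for $x\le x_*$ and $p(x)/V$ for $x\ge x_*$. This gives both bounds, except for the second when $V=\sqrt2$ and $x\ge x_*$. That case follows from
\[
(1-x^2)^2f(x)\le\bigl((1-x)(1+x)^2\bigr)^2\le(32/27)^2<\sqrt2.
\]

Next, $\log A(e^{-t})$ is convex on $[0,\infty)$. To see this, put $t_*=-\log x_*\in(0,\infty]$. The function equals $\log f(e^{-t})-\log V$ for $t\le t_*$ and $-\log(1-e^{-2t})$ for $t\ge t_*$. Both expressions are convex. If $t_*$ is finite, the derivative jumps there by $x_*p'(x_*)/V\ge0$.

Now replace every $t_i$ by $t_i+\tau$. The $u_{ij}$ do not change. The function $\sum_i\log A(e^{-|t_i+\tau|})$ is continuous and bounded, and it is convex on each interval on which no $t_i+\tau$ vanishes. We may therefore assume that one of the points is $0$. This point contributes $A(1)=(2+2g)/V$, and it supplies a factor $1-x_i^2$ to every other point. By \eqref{eq:Abounds}, the nearest other point on each side then contributes at most $W/V$. Every further point receives a second factor from \eqref{eq:side} and contributes at most $1$. This proves \eqref{eq:A}.

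For \eqref{eq:B}, let $\xi=\min\{x,x_*\}$. Since $f(-x)/(1+x^2)$ is nonincreasing on $[0,1]$,
\[
\frac{B(x)}{1+x^2}\le\frac{(1-\xi^2)f(\xi)f(-\xi)}{1+\xi^2}\le1-\xi^4\le1.
\]
In particular, $(1-x^2)B(x)\le1$. By \eqref{eq:side}, we may discard all points except the nearest one to $0$ in each of $(-\infty,0)$ and $[0,\infty)$. It remains to bound $B(x)B(x')(1-x^2x'^2)$ for $0\le x'\le x\le1$, where the value $0$ stands for a missing point. Put $v=x'^2$. Then $B(x')\le1+v$ and
\[
B(x)\le V\bigl((1-x)^2+(2-2g)x\bigr)\le V\max\{1,2-2g\}(1-x+x^2).
\]
So it suffices to show that
\[
(1-x+x^2)\bigl(1+(1-x^2)v-x^2v^2\bigr)\le1,\qquad0\le v\le x^2.
\]
If $x\le2/3$, the left side is at most
\[
(1-x+x^2)(1+x^2-x^4)=1-x(1-x)(1-x-x^4)\le1.
\]
If $x\ge2/3$, then $(1-x)(1+x)^2\le32/27\le4x^3$. The second factor is then at most
\[
1+\frac{(1-x^2)^2}{4x^2}\le1+x(1-x),
\]
and the product is at most $1-x^2(1-x)^2$.
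\end{proof}

The constant $c_*$ arises from a problem in two variables.

\begin{lemma}\label{lem:cstar}
The maximum of $(1-g^2)^{3/2}(1-x^2)(1+2gx+x^2)$ on $[0,1]^2$ is $c_*$.
\end{lemma}

\begin{proof}
On the boundary the function is at most $1$. An interior critical point satisfies
\[
g(1-3x^2)=2x^3,\qquad 8xg^2+3(1+x^2)g=2x.
\]
Eliminating $g$ gives $(7x^2-1)(1-x^2)^2=0$. Thus $x=1/\sqrt7$ and $g=1/(2\sqrt7)$, and the value is $(27/28)^{3/2}\cdot54/49=c_*>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
In \eqref{eq:one}, write $f(x_i)=A(x_i)e^{\psi(t_i)}$ and $f(-x_i)=B(x_i)e^{-\psi(t_i)}$. Lemmas~\ref{lem:identity}, \ref{lem:field} and~\ref{lem:onesign} yield
\[
2^{-r/2}P(Y)\le2\sqrt{1-g^2}\,(2+2g)\max\{1,2-2g\}\left(\frac WV\right)^2\left(\frac V{\sqrt2}\right)^{|q|}.
\]
As a function of $g\in[0,1]$, $W$ is convex, with endpoint values $1$ and $27/16$. Hence $W\le1+11g/16$.

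Suppose that $g\le1/2$. Then $V=W<\sqrt2$, and
\[
2^{-r/2}P(Y)\le8(1-g^2)^{3/2}\bigl(W/\sqrt2\bigr)^{|q|}\le8.
\]
If $r$ is odd, then $|q|\ge1$, and Lemma~\ref{lem:cstar} improves the bound to $2^{5/2}c_*$.

Suppose that $g>1/2$. Then $W\le\frac9{10}(1+g)$, and
\[
2^{-r/2}P(Y)\le\max\left\{4(1+g)\sqrt{1-g^2},\ \frac{81}{50}(1+g)^3\sqrt{1-g^2}\right\}.
\]
The two expressions are largest at $g=1/2$ and $g=3/4$, respectively, and both maxima are below $5.75$. Since $5.75<2^{5/2}c_*<8$, the upper bounds follow.

For the lower bounds, $P(\{\pm1,\pm i\})=16$. Also,
\[
P\bigl(\{\pm1,\ x,\ -g\pm i\sqrt{1-g^2}\}\bigr)=16(1-g^2)^{3/2}p(x),\qquad 0<x<1,
\]
and this attains $16c_*$. The remaining values of $r$ follow from \eqref{eq:add}.
\end{proof}

\section{Proof of the main theorem: general $s$}
\label{sec:s}

Call $(r,s)$ \emph{exceptional} if $r\ge2$ and $M_{r,s}>2M_{r-2,s}$. By \eqref{eq:add}, we must show that there are finitely many exceptional signatures for each $s$.

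Fix an exceptional signature. Among its configurations in a closed annulus centered at $0$, the function $P$ attains a maximum, because $P$ tends to zero when two points collide. Take the annulus so wide that a maximizer $Y$ satisfies $P(Y)>2M_{r-2,s}$. By \eqref{eq:add}, every set $F$ of at least two real points of $Y$ then satisfies
\begin{equation}\label{eq:remove}
E(Y)-E(Y\setminus F)>\lfloor|F|/2\rfloor\log2.
\end{equation}

The next lemma bounds the size of a set of real points in terms of the field acting on it. Its last two steps are local forms of the pair deletion and the second variation in \cite{Ko26}.

\begin{lemma}\label{lem:count}
Let $F$ be a set of real points of this maximizer $Y$. Suppose that there are $\tau_1,\dots,\tau_h\in\R$, with $h\ge1$, such that
\[
\sum_{j\in Y\setminus F}u_{ij}\le\omega_i:=\sum_{k=1}^he^{-|t_i-\tau_k|}\qquad\text{for all }i\in F.
\]
Then $|F|\le Ch^2$.
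\end{lemma}

\begin{proof}
Assume $|F|\ge2$, and put $S=S(F)$ and $\Sigma=\sum_{i\in F}\omega_i$. From \eqref{eq:remove}, \eqref{eq:split} and Lemma~\ref{lem:identity}, we get $S\le\Sigma+1$. If an interval of length one contains $l$ of the $t_i$ with $i\in F$, then $S\ge e^{-2}l(l-2)/4$. Hence $l\le C(1+\sqrt S)$. Summing over unit intervals gives $\Sigma\le Ch(1+\sqrt S)$. It follows that
\[
S+\Sigma\le Ch^2.
\]
We count the points of $F$ in four steps.

\smallskip
(a) At most $200\Sigma$ points have $\omega_i>1/200$.

\smallskip
(b) At most $CS$ points satisfy
\[
\sum_{j\in F\setminus\{i\},\ \sigma_j=\sigma_i}u_{ij}>\frac1{200}.
\]
To prove this, list the points of $F$ of one sign by increasing modulus. Let $v_k<1$ be the ratio of the $k$th point to the next, so that $\sum_kv_k^2\le S$. Suppose that the later points contribute more than $1/400$ to the sum at the $k$th point. With $\delta=1/401$ we have $\sum_{l\ge1}\delta^l=1/400$, so $v_k\cdots v_{k+l-1}>\delta^l$ for some $l$. The arithmetic--geometric mean inequality gives
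\[
v_k^2+\dots+v_{k+l-1}^2>l\delta^2.
\]
Choose such a run $k,\dots,k+l-1$ for the first such $k$, then for the first one not yet covered, and so on. The runs are disjoint, so there are at most $S/\delta^2$ such indices $k$. The contribution of the earlier points is treated in the same way.

\smallskip
(c) Consider the points $y_i$ not counted in (b) for which $-y_i\in F$. Let $z_{ij}$ be whichever of $y_i/y_j$ and $y_j/y_i$ has modulus $u_{ij}$. Applying \eqref{eq:remove} to $\{\pm y_i\}$ gives $\prod_{y_j\ne\pm y_i}|1-z_{ij}^2|>1$. Since $z_{ij}^2=u_{ij}^2$ for $j\in F$,
\[
\sum_{j\in F,\ y_j\ne\pm y_i}u_{ij}^2<\sum_{j\notin F}u_{ij}^2\le\omega_i^2.
\]
Assign to $i$ a nearest $\tau_k$. Then $\omega_i\le he^{-|t_i-\tau_k|}$, so
\[
|t_i-t_j|>|t_i-\tau_k|-\log h\qquad\text{for all }j\in F\text{ with }t_j\ne t_i.
\]
Consequently, on each side of $\tau_k$, at most one value $t_i$ assigned to $\tau_k$ lies at distance $\log h$ or more from it. Points of equal sign not counted in (b) satisfy $|t_i-t_j|>1$, so at most $C\log(2h)$ of our points lie closer to $\tau_k$. In total, this step counts at most $Ch\log(2h)$ points.

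\smallskip
(d) At most four real points lie on the boundary of the annulus. Let $i\in F$ be any other point not counted so far. By (a) and (c), no other point of $Y$ has modulus $|y_i|$. Thus $E$ is smooth in $t_i$, and maximality gives
\[
0\ge\frac{\partial^2E}{\partial t_i^2}=-\sum_{j\ne i}\operatorname{Re}\frac{z_{ij}}{(1-z_{ij})^2}.
\]
A point $j\in F$ of the opposite sign contributes $u_{ij}/(1+u_{ij})^2\ge u_{ij}/4$ to the right side. By (a) and (b), the remaining $u_{ij}$ add up to at most $1/100$, so the remaining terms contribute at least $-0.01/0.99^2$. Therefore $\sum_{j\ne i}u_{ij}<1/10$. Deleting two such points would lower $E$ by less than $1/5<\log2$, contrary to \eqref{eq:remove}. So there is at most one of them.

\smallskip
Adding the four counts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
For $s=0$, part (1) and \eqref{eq:add} give $M_{r,0}=2^{\lfloor r/2\rfloor}$. Let $s\ge1$ and let $(r,s)$ be exceptional. Apply Lemma~\ref{lem:count} to the set of all real points of $Y$, taking for $\tau_1,\dots,\tau_{2s}$ the numbers $t_j$ of the non-real points. We obtain $r\le Cs^2$.
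\end{proof}

\section{An asymptotic analysis in the number of conjugate pairs}
\label{sec:asym}

We turn to Theorem~\ref{thm:asym}. Write $m=2s$ for the number of non-real points, and put $\Err(L):=(1+L)^2\log(2+L)$. Terms of the form $0\log0$ or $0\log(m/0)$ are read as zero. Elementary calculus gives
\begin{equation}\label{eq:Psi}
\Psi(r,L)=\min_{0\le w\le L}\left(\frac{r(L-w)}2+\frac{w^3}{3\pi^2}\right),\qquad
0\le\partial_r\Psi\le\frac L2,\qquad0\le\partial_L\Psi\le\frac{L^2}{\pi^2}.
\end{equation}

Both bounds will be reduced to Cauchy's determinant. For a finite set $X\subset(-1,1)$, it is
\[
\mathcal C(X):=\det\left(\frac1{1-xx'}\right)_{x,x'\in X}=\frac{\prod_{x<x'}(x-x')^2}{\prod_{x,x'}(1-xx')}.
\]
If the points of $X$ are written as $\tanh(\theta_a/2)$, then
\begin{equation}\label{eq:cauchy}
\log\mathcal C(X)=\sum_a2\log\cosh\frac{\theta_a}2-\sum_{a\ne b}G(\theta_a-\theta_b),
\end{equation}
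where
\[
G(\theta):=-\log\tanh\frac{|\theta|}2=2\sum_{k\ge1\text{ odd}}\frac{e^{-k|\theta|}}k,\qquad\int_\R G=\frac{\pi^2}2.
\]
We shall use $|\theta|-2\le2\log\cosh(\theta/2)\le|\theta|$.

\begin{lemma}\label{lem:gas}
For $w\ge0$ and any finite family of distinct real numbers $\theta_a\le w$,
\[
\sum_a\theta_a-\sum_{a\ne b}G(\theta_a-\theta_b)\le\frac{w^3}{6\pi^2}+C\Err(w).
\]
\end{lemma}

\begin{proof}
Deleting a negative $\theta_a$ increases the left side, so assume $\theta_a\in[0,w]$. Let $G_0\le G$ be the sum of the terms with $k\le w+1$ in the series for $G$. This kernel is positive definite, and
\[
G_0(0)\le C\log(2+w),\qquad I_0:=\int_\R G_0\ge\max\left\{4,\frac{\pi^2}2-\frac C{1+w}\right\}.
\]
Let $w_0$ be a large absolute multiple of $\log(2+w)$. Put $\phi(\theta)=(\theta+w_0)/(2I_0)$ on $[-w_0,w+w_0]$ and $\phi=0$ elsewhere. Since $G_0$ is even, for $\theta\in[0,w]$ we have
\[
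2(G_0*\phi)(\theta)\ge\frac{\theta+w_0}{I_0}\int_{-w_0}^{w_0}G_0\ge(\theta+w_0)(1-Ce^{-w_0})\ge\theta+G_0(0).
\]
Positive definiteness, applied to the measure $\sum_a\delta_{\theta_a}-\phi(\theta)\dd\theta$, now gives
\[
\sum_{a,b}G_0(\theta_a-\theta_b)\ge\sum_a\bigl(\theta_a+G_0(0)\bigr)-I_0\int\phi^2.
\]
Hence the left side in the lemma is at most $I_0\int\phi^2=(w+2w_0)^3/(12I_0)$, which gives the stated bound.
\end{proof}

Remak's bound follows from Hadamard's inequality for a normalized Vandermonde matrix \cite{Be96}. We refine that argument on the real rows, using two classical facts. First, a positive semidefinite matrix has determinant at most the product of the determinants of its diagonal blocks (Fischer's inequality). Second, the same holds for consecutive diagonal blocks of a square matrix all of whose minors are positive. The matrix $(e^{jt_i})$ has this property when the $t_i$ and the $j$ are strictly increasing; see \cite[Chapter II]{GK02}.

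\begin{lemma}\label{lem:block}
Let $Y$ have $r$ real and $m$ non-real points, with $n=r+m\ge1$ and $t_n-t_1\le T$. Put $i_0=\lceil n/2\rceil$, and let $k_0$ be the number of $i$ with $|t_i-t_{i_0}|>1$. Then
\[
E(Y)\le\frac m2\log m+\Psi(r,\log n)+C\Err(\log n)+CT-c(r+k_0).
\]
\end{lemma}

\begin{proof}
We may assume $n\ge8$ and $t_{i_0}=0$. Let $\beta_j$ be the sum of $|t_l|$ over the indices $l$ between $i_0$ and $j$, inclusive. Then $\beta_j-\beta_{j-1}$ equals $t_{j-1}$ for $j\le i_0$ and $t_j$ for $j>i_0$. The matrix
\[
a_{ij}:=y_i^{j-i}e^{\beta_i-\beta_j},\qquad1\le i,j\le n,
\]
has determinant of modulus $P(Y)$. Put $\alpha_{ij}=|a_{ij}|$. From
\begin{equation}\label{eq:ratio}
\alpha_{ii}=1,\qquad\alpha_{ij}/\alpha_{i,j-1}=\exp\bigl(t_i-(\beta_j-\beta_{j-1})\bigr),
\end{equation}
we see that $\alpha_{ij}\le1$.

Call an index $j$ \emph{central} if $\beta_j\le1$, and \emph{outer} otherwise. The central indices form an interval containing $i_0$. Let $k\ge k_0$ be the number of outer indices. If $i$ is outer, then $|t_i|>2/n$. By \eqref{eq:ratio}, the columns on the other side of $i_0$ contribute at most $\sum_{l\ge1}e^{-2l|t_i|}<n/4$ to the squared norm of row $i$. This squared norm is therefore at most $3n/4+1\le7n/8$.

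Let $D_+$ and $D_-$ be the Gram determinants of the rows belonging to the $r_+$ positive and the $r_-$ negative points. At least $k-r$ non-real points are outer. Fischer's inequality and $n^m\le m^me^r$ give
\begin{equation}\label{eq:fischer}
P(Y)^2\le n^m(7/8)^{k-r}D_+D_-\le m^m(7/8)^ke^{-r/2}\bigl(e^{2r_+}D_+\bigr)\bigl(e^{2r_-}D_-\bigr).
\end{equation}

We estimate $D_+$. The argument for $D_-$ is identical, since signs can be removed from whole rows and columns. By the Cauchy--Binet formula, $D_+$ is the sum of the squared $r_+\times r_+$ minors of the positive rows of $(\alpha_{ij})$. Consider a minor with $l$ outer columns. Divide its diagonal into one block for the central columns, at least $(l-2)/2$ outer blocks of size two, and at most two outer blocks of size one.

Set $\varepsilon=1/100$ and $\lambda=e^2/\varepsilon$. A block with rows $i<i'$ and columns $j<j'$ has determinant at most
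\[
1-e^{-(j'-j)(t_{i'}-t_i)}\le(j'-j)(t_{i'}-t_i)\le\lambda^{-1}\exp\left(\varepsilon(j'-j)+\frac\lambda\varepsilon(t_{i'}-t_i)\right).
\]
Over the outer blocks of size two, the differences $j'-j$ add up to at most $k$, and the differences $t_{i'}-t_i$ to at most $T$. The outer blocks thus contribute a factor of at most $\lambda^{2-l}e^{2\varepsilon k+CT}$ to the squared minor. Sum first over the central columns and then over the outer columns. Since $(1+e^2/\lambda)^k\le e^{\varepsilon k}$, we obtain
\begin{equation}\label{eq:outer}
e^{2r_+}D_+\le\lambda^2e^{3\varepsilon k+CT}\max_Ue^{2|U|}\mathcal G(U).
\end{equation}
Here $U$ runs over the sets of positive rows, and $\mathcal G(U)$ is the Gram determinant of these rows restricted to the central columns.

Split $U$ into the groups $t_i\ge0$ and $t_i<0$, and apply Fischer's inequality again. Let $U'$ be one group. Let $j_1$ be the largest central index for the first group, and the smallest for the second. With $x_i=e^{-|t_i|-1/n}$, we have for $i\in U'$ and central $j$
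\[
\alpha_{ij}=\alpha_{ij_1}\cdot e^{\beta_{j_1}-\beta_j+|j_1-j|/n}\cdot x_i^{|j_1-j|}.
\]
The first factor depends only on the row and is at most $1$. The second depends only on the column and is at most $e^2$. Hence $\mathcal G(U')\le e^{4|U'|}\mathcal C(\{x_i\})$.

Write $x_i=\tanh(\theta_i/2)$. Then $0\le\theta_i\le\log(2n+1)\le\log n+2$. For $0\le w\le\log n$, apply Lemma~\ref{lem:gas} to the numbers $\theta_i+6-\log n+w\le w+8$. Together with \eqref{eq:cauchy}, this gives
\[
\log\bigl(e^{2|U'|}\mathcal G(U')\bigr)\le|U'|(\log n-w)+\frac{w^3}{6\pi^2}+C\Err(\log n).
\]
The two signs give four groups, with at most $r$ rows in all. By \eqref{eq:fischer} and \eqref{eq:outer},
\[
2E(Y)\le m\log m+r(\log n-w)+\frac{2w^3}{3\pi^2}+C\Err(\log n)+CT-\frac r2-\left(\log\frac87-6\varepsilon\right)k.
\]
Since $\log(8/7)>6\varepsilon$, minimizing over $w$ completes the proof.
\end{proof}

To remove the dependence on $T$, we cut the configuration at two places where it is sparse. Put
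\[
\Omega(t):=\sum_{i\in Y}e^{-|t-t_i|}.
\]
Given $T_-\le T_+$, let $Y_-$, $Y_0$ and $Y_+$ consist of the points with $t_i<T_-$, with $T_-\le t_i\le T_+$, and with $t_i>T_+$. Let $m_-,m_0,m_+$ count their non-real points, and let $r_0$ count the real points of $Y_0$.

\begin{lemma}\label{lem:upper}
There is an absolute integer $K$ with the following property. Let $Y$ have $r$ real and $m\ge2$ non-real points, and put $L=\log m$. Then there are $T_-\le T_+$ such that $\Omega(T_\pm)\le K$, $m_\pm\le m/2$, and
\[
E(Y)\le\frac m2L+\frac r2\log2+\Psi(r,L)+C\Err(L)-cr_0-\sum_\pm\frac{m_\pm}4\log\frac m{m_\pm}.
\]
\end{lemma}

\begin{proof}
Choose a non-real point whose value $t_j$ is a median among the non-real points. Let $T_+$ be the least $t\ge t_j$ with $\Omega(t)\le K$, and let $T_-$ be the greatest such $t\le t_j$. Then $m_\pm\le m/2$. Moreover, $\Omega\ge K$ on $[T_-,T_+]$ unless this interval is a point.

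We apply Lemma~\ref{lem:block} to $Y_0$, with $n_0=|Y_0|$, $T=T_+-T_-$ and the corresponding $k_0$. The points of $Y_0$ within distance one of its median contribute at most $1$ to $\Omega$ outside an interval of length $2\log n_0+2$. All other points of $Y$ contribute at most $2k_0+2K$ to the integral of $\Omega$ over $[T_-,T_+]$. Thus
\[
(K-1)(T-2\log n_0-2)\le2k_0+2K.
\]
Fix $K$ so large that $CT-ck_0=O(1+\log n_0)$ in Lemma~\ref{lem:block}. If $r_0\le m$, then $\log n_0\le L+1$. If $r_0>m$, the terms involving $\log n_0$ are $O(\log^3r_0)$, and hence at most $cr_0/2+C$. In both cases, using \eqref{eq:Psi} and changing the constants,
\[
E(Y_0)\le\frac{m_0}2L+\Psi(r,L)+C\Err(L)-cr_0.
\]

For even $m\ge0$, define
\[
\eta(m):=\sup_{r\ge0}\left(\log M_{r,m/2}-\frac r2\log2-\frac m2\log m\right).
\]
This is nonnegative, and it is finite by Theorem~\ref{thm:main} (3). The sum of $u_{ij}$ over the pairs separated by the cut at $T_\pm$ is at most $\Omega(T_\pm)^2\le K^2$. So \eqref{eq:split} gives
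\begin{equation}\label{eq:recursion}
E(Y)\le\frac m2L+\frac r2\log2+\Psi(r,L)+C\Err(L)-cr_0+\sum_\pm\left(\eta(m_\pm)-\frac{m_\pm}2\log\frac m{m_\pm}\right).
\end{equation}
Taking the supremum over $Y$ and $r$, we find
\[
\eta(m)\le C(1+\log m)^3+2\max_{m'\le m/2}\left(\eta(m')-\frac{m'}2\log2\right).
\]
Dropping the negative term and iterating shows that $\eta(m)=O(m)$. The finite number $\gamma=\limsup\eta(m)/m$ then satisfies $\gamma\le\max\{0,\gamma-\frac12\log2\}$, so $\gamma=0$. In particular, $\eta(m')\le\frac{m'}4\log2+C$ for all even $m'$. Substituting this into \eqref{eq:recursion} proves the lemma.
\end{proof}

For the matching construction, the non-real points are zeros of a paraorthogonal polynomial for a Bernstein--Szeg\H o weight; see \cite{Si05} for these notions. The real points cluster near $\pm1$ with the square-root spacing familiar from rational approximation. We verify all the required properties directly.

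\begin{lemma}\label{lem:lower}
For $r\ge0$, $m=2s\ge2$ and $L=\log m$,
\[
\log M_{r,s}\ge\frac m2L+\frac r2\log2+\Psi(r,L)-C\Err(L).
\]
\end{lemma}

\begin{proof}
For bounded $m$ this follows from \eqref{eq:add}, so let $m$ be large. Put
\[
L_1=L-4\log L,\qquad l=\left\lfloor\frac14\min\left\{r,\frac{2L_1^2}{\pi^2}\right\}\right\rfloor,\qquad w=\pi\sqrt{2l},\qquad\mu=L_1-w\ge0.
\]
Let $\Theta=\{\pm(\mu+\pi\sqrt{2a}):1\le a\le l\}$ and $X=\{\tanh(\theta/2):\theta\in\Theta\}$. The measure $\pi^{-2}(|v|-\mu)_+\dd v$ gives mass at least one to each gap between consecutive points of $\Theta$. Since $G(\theta)$ decreases in $|\theta|$, for $\theta\in\Theta$ we have
\[
\sum_{\theta'\in\Theta\setminus\{\theta\}}G(\theta-\theta')\le\frac1{\pi^2}\int_\R G(\theta-v)(|v|-\mu)_+\dd v\le\frac{|\theta|-\mu}2+C.
\]
By \eqref{eq:cauchy} and \eqref{eq:Psi},
\begin{equation}\label{eq:Xlower}
\begin{aligned}
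\log\mathcal C(X)&\ge2l\mu+\sum_{a=1}^l\pi\sqrt{2a}-Cl\ge2l(L_1-w)+\frac{w^3}{3\pi^2}-Cl\\
&\ge\Psi(4l,L_1)-Cl\ge\Psi(r,L)-C\Err(L).
\end{aligned}
\end{equation}

Next, let $q(z)=\prod_{x\in X}(1-xz)$, and let $f$ be the Taylor polynomial of $q^{-2}$ at $0$ up to degree $m-1$. We have $|X|\le L^2$ and $|x|\le1-\delta$ on $X$, where $\delta=e^{-L_1}=L^4/m$. Cauchy's estimate on the circle $|z|=1+\delta/2$ shows that, for $|z|\le1$,
\begin{equation}\label{eq:taylor}
|q(z)^2f(z)-1|\le(4/\delta)^{2|X|}\sum_{j\ge m}(1+\delta/2)^{-j}\le e^{CL^3-L^4/3}\le\frac1{2m}.
\end{equation}
In particular, $f$ has no zeros in the closed unit disc. The real monic polynomial $f^*(z)=z^mf(1/z)$ therefore has all its zeros $\zeta_1,\dots,\zeta_m$ in the open disc. So $b=f^*/f$ is a Blaschke product of degree $m$, with $b(0)=0$ and $b(\pm1)=1$.

Let $Z$ be the zero set of the monic polynomial $f+f^*=f\cdot(1+b)$. It consists of $m$ distinct non-real points of the unit circle, in conjugate pairs. Evaluating the partial fraction expansion of $1/(1+b)$ at $0$ gives
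\[
1=\sum_{z\in Z}\frac{b(z)}{zb'(z)}=\sum_{z\in Z}\frac1{|b'(z)|}.
\]
By the arithmetic--geometric mean inequality,
\[
P(Z)^2=\prod_{z\in Z}|f(z)b'(z)|\ge m^m\prod_{z\in Z}|f(z)|.
\]
Since $|f|=|f^*|$ on the unit circle, the last product is the modulus of the resultant of $f^*$ and $f+f^*$. Thus
\[
\prod_{z\in Z}|f(z)|=\prod_j|f(\zeta_j)|=\prod_{j,j'}|1-\zeta_j\zeta_{j'}|=e^{-H},\qquad H:=\sum_{k\ge1}\frac1k\Bigl(\sum_j\zeta_j^k\Bigr)^2.
\]
The power sums in $H$ are real. Comparing the Taylor coefficients of $\log f$ and $\log q^{-2}$ gives $\sum_j\zeta_j^k=-2\sum_{x\in X}x^k$ for $k<m$. Since $|X|^2\sum_{k\ge m}(1-\delta)^{2k}\to0$,
\[
H\ge-4\sum_{x,x'\in X}\log(1-xx')-1.
\]

Finally, take $Y=Z\cup X\cup X^{-1}$, which has signature $(4l,s)$. By \eqref{eq:taylor}, the pairs of one real and one non-real point contribute $\sum_{z\in Z}\log|q(z)|^2\ge H-1$ to $E(Y)$. The real pairs contribute at least
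\[
2\sum_{x<x'}\log|x-x'|+\sum_{x,x'}\log(1-xx'),
\]
with both sums taken over $X$. Adding $E(Z)\ge\frac m2L-\frac H2$, we get
\[
E(Y)\ge\frac m2L+\log\mathcal C(X)-2.
\]
The lemma follows from \eqref{eq:Xlower} and \eqref{eq:add}, because $4l\le\min\{r,L^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give the formula for $\log M_{r,s}$.

The number $r_*=r_*(s)$ exists by Theorem~\ref{thm:main} (3) and the inequality $M_{2,s}=(m+2)^{s+1}>2m^s=2M_{0,s}$. Along $r=r_*,r_*+2,\dots$, the quantity $\log M_{r,s}-\frac r2\log2$ is constant. The formula just proved therefore gives
\[
L^3\,\Psi(r_*/L^2,1)=\Psi(r_*,L)\ge\frac{L^3}{3\pi^2}-C\Err(L).
\]
The function $\Psi(\cdot,1)$ increases strictly on $[0,2/\pi^2]$ to the value $1/(3\pi^2)$. Hence $r_*\ge(2/\pi^2-o(1))L^2$.

For the upper bound, let $s$ be large, let $(r,s)$ be exceptional, and take the maximizer $Y$ of Section~\ref{sec:s}. By Lemma~\ref{lem:lower} and \eqref{eq:Psi},
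\[
E(Y)>\log(2M_{r-2,s})\ge\frac m2L+\frac r2\log2+\Psi(r,L)-C\Err(L).
\]
Comparison with Lemma~\ref{lem:upper} yields
\[
r_0\le C\Err(L),\qquad m_\pm\log\frac m{m_\pm}\le C\Err(L).
\]
Since $m_\pm\le m/2$, we first get $m_\pm\le C\Err(L)$. If $m_\pm\ne0$, it follows that $\log(m/m_\pm)\ge L/2$, and so $m_\pm\le CL\log L$.

Let $F$ be the set of real points of $Y_-\cup Y_+$. For $i\in Y_\pm$,
\[
\sum_{j\in Y_0}u_{ij}\le\Omega(T_\pm)e^{-|t_i-T_\pm|}\le Ke^{-|t_i-T_\pm|}.
\]
Thus Lemma~\ref{lem:count} applies with $h=m_-+m_++2K$. The $\tau_k$ are the numbers $t_j$ of the non-real points of $Y_-\cup Y_+$, together with $K$ copies of each of $T_-$ and $T_+$. We conclude that
\[
r=r_0+|F|\le C\Err(L)+Ch^2=O(L^2\log^2L).\qedhere
\]
\end{proof}

\end{document}
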